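\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cm}{\mathscr{C}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ph}{\,\cdot\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\range}{\operatorname{rng}}

\begin{document}

\title[A scalar reduction for monotone fronts]{Global continuation of monotone fronts by reduction to a scalar equation}
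\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global implicit function theorem and the global bifurcation theorem of Chen, Walsh, and Wheeler for monotone fronts of fully nonlinear elliptic equations in a cylinder. When an unknown constant is placed on the right-hand side of the equation, the maximum principle makes every strictly monotone front with stable limiting states nondegenerate. Modulo translation, these fronts then form an analytic manifold with the parameters as local coordinates, and the original problem becomes one scalar equation on it.

In place of the Dancer--Buffoni--Toland theory we need only the identity theorem when there is one parameter, and Puiseux's theorem on plane curves when there are two. The Fredholm theory of elliptic operators on unbounded domains is not used. The argument also shows that the kernel hypothesis of both theorems is redundant, and that the one-parameter curve has no turning points.
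\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $n\ge2$ and $k\ge0$ and an exponent $\alpha\in(0,1)$. Take a bounded, connected $C^{k+2+\alpha}$ domain $\Omega'\subset\R^{n-1}$, and sort the components of its boundary into two sets $\Gamma_0'$ and $\Gamma_1'$, either of which may be empty. On the cylinder $\Omega:=\R\times\Omega'$, with coordinates $(x,y)$, walls $\Gamma_i:=\R\times\Gamma_i'$, and outward normal $\nu$, consider the problem
\begin{equation}\label{pde}
\left\{\begin{aligned}
\mathcal F(y,u,\nabla u,D^2u,\Lambda)&=0 &\quad&\text{in }\Omega,\\
\mathcal G(y,u,\nabla u,\Lambda)&=0 &&\text{on }\Gamma_1,\\
u&=0&&\text{on }\Gamma_0,
\end{aligned}\right.
\end{equation}
with parameters $\Lambda\in\R^m$. Two things are required of the nonlinearities. First,
\[
(z,\xi,r,\Lambda)\longmapsto\big(\mathcal F(\ph,z,\xi,r,\Lambda),\,\mathcal G(\ph,z,\xi,\Lambda)\big)\in C^{k+\alpha}(\overline{\Omega'})\times C^{k+1+\alpha}(\Gamma_1')
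\]
is real analytic on an open set $\cV\subset\R\times\R^n\times\mathbb S^{n\times n}\times\R^m$. Second, on this set the matrix $\mathcal F_r$ is uniformly positive definite and $\mathcal G_\xi\cdot\nu$ has a positive lower bound.

A \emph{front} is a solution with $u\in C_\bdd^{k+2+\alpha}(\overline\Omega)$ that converges pointwise to \emph{limiting states} $U_\pm(y)$ as $x\to\pm\infty$. The subscript $\bdd$ indicates that the H\"older norm over the whole cylinder is finite. The front is \emph{monotone} if $u_x$ does not change sign, and \emph{strictly monotone} if in addition $u_x$ has no zero in $\Omega\cup\Gamma_1$.

Chen, Walsh, and Wheeler \cite[Theorems 1.1 and 1.2]{cww} proved two global continuation theorems for monotone fronts at this level of generality. They used them to construct large internal bores \cite{cww,cww-extreme} and anti-plane shear fronts \cite{cww-shear}. Their proof combines the Fredholm theory of elliptic operators on unbounded domains \cite{volpert} with a noncompact version \cite{cww-solitary} of the global bifurcation theory of Dancer \cite{dancer} and Buffoni--Toland \cite{bt}, which rests in turn on the structure theory of analytic varieties. Recent work on forced water-wave fronts \cite{cwz} takes the same route, and we know of no other proof. The aim of this note is to derive both theorems from the maximum principle, Schauder theory, and the local implicit function theorem, together with Puiseux's theorem in the two-parameter case. We do not revisit the applications or the extension to transmission problems in \cite{cww}.

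\subsection{Statement of results}

Set
\[
\X:=\{u\in C_\bdd^{k+2+\alpha}(\overline\Omega):u|_{\Gamma_0}=0\},\qquad
\Y:=C_\bdd^{k+\alpha}(\overline\Omega)\times C_\bdd^{k+1+\alpha}(\Gamma_1),
\]
and write $Ju:=(u,\nabla u,D^2u)$. The open set $\cU\subset\X\times\R^m$ determined by $\cV$ consists of those $(u,\Lambda)$ for which the values of $(Ju,\Lambda)$ lie in a compact subset of $\cV$. The first two lines of \eqref{pde} define a real-analytic map $\F\colon\cU\to\Y$. We measure the size of a point of $\cU$ by
\[
N(u,\Lambda):=\|u\|_{\X}+|\Lambda|+\frac1{\dist((u,\Lambda),\partial\cU)}.
\]
For a monotone front, $\sigma_0^\pm(u,\Lambda)$ denotes the principal eigenvalue of $\F_u(U_\pm,\Lambda)$ acting on functions of $y$ alone; see Theorem~\ref{linear theory}\ref{eigen}. With the labels of \cite{cww}, the hypotheses that can be placed on such a front are
\begin{gather}
\ker\F_u(u,\Lambda)=\R u_x,\tag{H1}\label{H1}\\
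\sigma_0^-(u,\Lambda)<0\quad\text{and}\quad\sigma_0^+(u,\Lambda)<0,\tag{H2}\label{H2}\\
\F_\mu(u,\Lambda)\notin\range\F_u(u,\Lambda),\qquad\text{where }\Lambda=(\lambda,\mu).\tag{H3}\label{H3}
\end{gather}
A \emph{path} is a continuous map defined on an interval. It is \emph{locally analytic} if, near each parameter value, a homeomorphic change of parameter makes it real analytic. Translations are always in the $x$-direction.

\begin{theorem}[Global implicit function theorem]\label{ift}
Let $m=2$, and let $p_0=(u_0,\Lambda_0)\in\cU$ be a strictly monotone front satisfying \eqref{H2} and \eqref{H3}. There is a path $p(s)=(u(s),\Lambda(s))\in\cU$, $s\in\R$, of strictly monotone fronts, with $p(0)=p_0$ and image $\cm$, that has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{ift alt} \textup{(Alternatives)} At least one of the following holds in the limit $s\to+\infty$.
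\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} \textup{(Blowup)} $N(p(s))\to\infty$.
\item\label{A2} \textup{(Heteroclinic degeneracy)} For some $s_j\to+\infty$ and $x_j\to\pm\infty$, the translates $(u(s_j)(\ph+x_j,\ph),\Lambda(s_j))$ converge in $C^{k+2}_\loc(\overline\Omega)\times\R^m$ to a monotone front $(u_*,\Lambda_*)\in\cU$, and no two of the following states coincide:
\[
\lim_{x\to\mp\infty}u_*(x,\ph),\qquad
\lim_{j\to\infty}\lim_{x\to+\infty}u(s_j)(x,\ph),\qquad
\lim_{j\to\infty}\lim_{x\to-\infty}u(s_j)(x,\ph).
\]
\item\label{A3} \textup{(Spectral degeneracy)} For some $s_j\to+\infty$, the sequence $N(p(s_j))$ is bounded and one of the sequences $\sigma_0^\pm(p(s_j))$ tends to $0$.
\item\label{A4} \textup{(Loop)} The path $p$ is periodic.
\end{enumerate}
\item\label{ift back} The same is true in the limit $s\to-\infty$.
\item\label{ift an} \textup{(Analyticity)} The path $p$ is locally analytic.
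\item\label{ift max} \textup{(Maximality)} If a locally analytic path in $\cU$ passes through $p_0$ and consists of monotone fronts satisfying \eqref{H2}, then each of its points lies on $\cm$ up to translation.
\end{enumerate}
\end{theorem}

The second theorem starts from a path $(u_\varepsilon,\lambda_\varepsilon)\in\cU$, $0<\varepsilon<\varepsilon_0$, with image $\cm_\loc$, that issues from a point where \eqref{H2} fails:
\begin{equation}\tag{H4}\label{H4}
\lim_{\varepsilon\to0+}(u_\varepsilon,\lambda_\varepsilon)=(u_0,\lambda_0)\in\cU,
\qquad \sigma_0^-(u_0,\lambda_0)\,\sigma_0^+(u_0,\lambda_0)=0.
\end{equation}

\begin{theorem}[Global bifurcation]\label{bif}
Let $m=1$. Suppose that $\cm_\loc$ consists of strictly monotone fronts satisfying \eqref{H2}, and that \eqref{H4} holds. After a translation depending continuously on $\varepsilon$, $\cm_\loc$ lies on a curve $\cm\subset\cU$ of strictly monotone fronts. This curve is the graph of a real-analytic map $I\to\X$, where $I$ is an open interval with endpoint $\lambda_0$. Parameterize it as $p(s)=(u(s),\lambda(s))$, where $\lambda\colon(0,\infty)\to I$ is a homeomorphism with $\lambda(0+)=\lambda_0$.
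\begin{enumerate}[label=\rm(\alph*)]
\item\label{bif alt} One of \ref{A1}, \ref{A2}, \ref{A3} holds as $s\to\infty$.
\item\label{bif max} If a path in $\cU$ meets $\cm$ and consists of monotone fronts satisfying \eqref{H2}, then each of its points lies on $\cm$ up to translation.
\item\label{bif leave} The curve $\cm$ is not a loop, and $p(s)\notin\cm_\loc$ for all large $s$ unless $\cm_\loc$ is already all of $\cm$. This exception disappears when $\varepsilon_0$ is replaced by any smaller positive number.
\end{enumerate}
\end{theorem}

\subsubsection*{On the hypotheses}
In \cite{cww}, both theorems also assume \eqref{H1}. By Lemma~\ref{rigidity}, it follows from strict monotonicity and \eqref{H2}. For traveling waves of reaction-diffusion equations, this simplicity of the translation eigenvalue is classical \cite{blr,vvv}.

\subsubsection*{On the conclusions}
That $\cm$ is a graph in Theorem~\ref{bif} is an addition to \cite{cww}; turning points are explicitly allowed for in the remarks after \cite[Theorem 1.1]{cww-shear}. Also, the competing path in Theorem~\ref{bif}\ref{bif max} need not be analytic.

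We have made explicit two conventions without which the statements in \cite{cww} cannot be read. The first is that maximality holds modulo translation; the proof there likewise concerns curves that obey a phase condition. To see that this is necessary, consider
\begin{equation}\label{example}
\Delta u+g(\Lambda)u_x+2u(1-u^2)=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega.
\end{equation}
For $g=\mu$, the analytic curves $\lambda\mapsto(\tanh(x+a\lambda),\lambda,0)$, $a\in\R$, all pass through $(\tanh x,0,0)$. They sweep out a surface, which no locally analytic curve contains. The second is the exception in Theorem~\ref{bif}\ref{bif leave}. The hypotheses allow $\cm_\loc$ to be maximal from the start, as happens for the Neumann problem for $\Delta u+2u(\lambda^2-u^2)=0$ with $u=\lambda\tanh(\lambda x)$, $\lambda=\tan\varepsilon$, and $\varepsilon_0=\pi/2$.

\subsection{Idea of the proof}

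We relax the first equation in \eqref{pde} to $\mathcal F=\kappa$, where $\kappa$ is an unknown constant. At a strictly increasing front satisfying \eqref{H2}, every supersolution in $\X$ of the linearized problem is a multiple of $u_x$. A constant has a sign, so every solution of the linearized \emph{relaxed} problem is a supersolution or the negative of one. Once the translations are factored out, the relaxed problem therefore has no singular points at all. Its increasing fronts form an analytic manifold $\cM$ with local coordinates $\Lambda$, and \eqref{pde} reduces to
\[
\kappa=0\qquad\text{on }\cM.
\]
In Theorem~\ref{bif}, $\kappa$ vanishes on an interval, hence on a whole component of $\cM$. In Theorem~\ref{ift}, we follow the zero set of an analytic function of two variables. That step cannot be avoided: multiplying \eqref{example} by $u_x$ and integrating shows that a monotone front from $-1$ to $1$ exists exactly on the arbitrary plane analytic curve $g(\Lambda)=0$. Finally, \ref{A1}--\ref{A3} are the three ways of leaving every compact subset of $\cM$.

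Several ingredients are borrowed. From \cite[Section 2]{cww} we take the midpoint phase condition, the use of a positive comparison function near $x=\pm\infty$, and the outline of the compactness argument, which goes back to \cite{cww-solitary}. An artificial parameter also appears in \cite[Section 2.5]{cww}, where it multiplies a vector chosen to complement the range at one solution. Our point is that a vector with a sign complements the range at all of them. Thus $\kappa$ does the job that the wave speed does in continuation arguments for bistable traveling waves \cite{bfrw,mp}; see \cite{clm} for a recent related argument in a cylinder, with an averaged phase condition like ours. Lemma~\ref{rigidity} is a linear form of the sliding method \cite{bn}. The relation between principal eigenvalues and positive supersolutions is well known \cite{bnv,lg}, and the idea of passing through singular points along analytic branches is Dancer's \cite{dancer}.

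The proof occupies Section~\ref{main section}, apart from one lemma on principal eigenvalues in Appendix~\ref{eigen appendix}. Appendix~\ref{quoted appendix} states the classical facts that we quote. No result of \cite{cww} or \cite{cww-solitary} is used.

\section{Global continuation}\label{main section}

\subsection{The relaxed problem}

Let $\ev:=(1,0)\in\Y$. We call $(u,\Lambda)\in\cU$ a \emph{relaxed solution} if
\begin{equation}\label{relaxed}
\F(u,\Lambda)=\kappa\ev
\end{equation}
for some $\kappa\in\R$. Clearly $\kappa$ is a continuous function of the relaxed solution. Write $u^\tau:=u(\ph+\tau,\ph)$, and say that a sequence converges \emph{locally} if it converges in $C^{k+2}_\loc(\overline\Omega)$. By Arzel\`a--Ascoli, a bounded sequence in $\X$ has a subsequence that converges locally to an element of $\X$.

An \emph{elliptic pair} is an operator $L=(L_1,L_2)$ of the form
\[
L_1v=\operatorname{tr}(AD^2v)+b\cdot\nabla v+cv,\qquad L_2v=(\beta\cdot\nabla v+\gamma v)|_{\Gamma_1},
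\]
where $A,b,c\in C_\bdd^{k+\alpha}(\overline\Omega)$, $\beta,\gamma\in C_\bdd^{k+1+\alpha}(\Gamma_1)$, and $A$ and $\beta\cdot\nu$ are uniformly positive. Every linearization $\F_u(u,\Lambda)$ is of this kind. If $(u,\Lambda)\in\cU$ and $u_x\ge0$, then $u^\tau$ converges pointwise, hence locally, to functions $U_\pm(y)$ as $\tau\to\pm\infty$. The coefficients of $\F_u(u,\Lambda)$ then tend to those of $\F_u(U_\pm,\Lambda)$ as $x\to\pm\infty$, uniformly in $y$. In particular, $\sigma_0^\pm$ and \eqref{H2} make sense for all such $(u,\Lambda)$.

\begin{lemma}[Differences of solutions]\label{difference}
Let $(u,\Lambda)$ be a relaxed solution.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{diff a} If $(u_j,\Lambda_j)\in\cU$ is a bounded sequence with $\F(u_j,\Lambda_j)=\F(u,\Lambda)$, and if $d_j:=\|u_j-u\|_\infty+|\Lambda_j-\Lambda|\to0$, then $\|u_j-u\|_\X=O(d_j)$.
\item\label{diff b} The map $\tau\mapsto u^\tau\in\X$ is continuous, $u_x\in\X$, and $\F_u(u,\Lambda)u_x=0$.
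\end{enumerate}
\end{lemma}
\begin{proof}
By interpolation, $Ju_j\to Ju$ uniformly. For large $j$, the arguments of $\mathcal F$ and $\mathcal G$ therefore stay in a fixed compact subset of $\cV$ along the segment from $(u,\Lambda)$ to $(u_j,\Lambda_j)$. Integrating the derivative of $\F$ along this segment gives $\|L^{(j)}(u_j-u)\|_\Y=O(|\Lambda_j-\Lambda|)$, where the $L^{(j)}$ are elliptic pairs with uniform bounds. The Schauder estimate, Theorem~\ref{linear theory}\ref{schauder}, yields \ref{diff a}.

Applied to translates, \ref{diff a} gives $\|u^\tau-u\|_\X=O(\tau)$ as $\tau\to0$. So the quotients $(u^\tau-u)/\tau$ are bounded in $\X$ and converge locally to $u_x$. By Taylor's formula their images under $\F_u(u,\Lambda)$ are $O(\tau)$, which proves \ref{diff b}.
\end{proof}

To fix the translation, put
\[
\av{v}(x):=\int_{\Omega'}v(x,y)\,dy,\qquad
\ell v:=\av v(0)-\tfrac12\big(\av v(-\infty)+\av v(+\infty)\big).
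\]
The functional $\ell$ is bounded on the subspace where the two limits exist, and we extend it to all of $\X$ by the Hahn--Banach theorem. Our main object is the set
\[
\cM:=\big\{\text{relaxed solutions }(u,\Lambda):\ u_x\ge0,\ u_x\not\equiv0,\ \ell u=0,\text{ and \eqref{H2} holds}\big\},
\]
with the topology of $\X\times\R^m$.

\subsection{Monotonicity}

Let $L$ be an elliptic pair. A \emph{supersolution} is a function $v\in C_\bdd^2(\overline\Omega)$ with $L_1v\le0$, $L_2v\ge0$, and $v|_{\Gamma_0}\ge0$. For $R\ge0$, an \emph{$R$-barrier} is a function $\psi\in C_\bdd^{k+2+\alpha}(\overline\Omega)$ such that, for some $\delta>0$,
\[
\psi\ge\delta\ \text{ everywhere},\qquad L_1\psi\le-\delta\ \text{ and }\ L_2\psi\ge\delta\ \text{ where }|x|\ge R.
\]
It remains an $R$-barrier under uniformly small changes of the coefficients.

\begin{lemma}[Maximum principle]\label{mp}
If $L$ has an $R$-barrier, then a supersolution that is nonnegative for $|x|<R$ is nonnegative everywhere. In particular, if $R=0$ then all supersolutions are nonnegative.
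\end{lemma}
\begin{proof}
Let $\Psi:=\psi\cosh(\epsilon x)$. Then $L_i\Psi=(L_i\psi+O(\epsilon))\cosh(\epsilon x)$, so for small $\epsilon>0$ we have $L_1\Psi<0<L_2\Psi$ where $|x|\ge R$. Suppose that the supersolution $v$ is negative somewhere. Since $v/\Psi\to0$ as $|x|\to\infty$, this quotient has a negative minimum $-t$, attained at a point $P\notin\Gamma_0$ with $|x|\ge R$. The function $w:=v+t\Psi$ is nonnegative and vanishes at $P$. Hence $L_1w(P)\ge0$ if $P\in\Omega$, and $L_2w(P)\le0$ if $P\in\Gamma_1$. Both contradict the inequalities for $v$ and $\Psi$.
\end{proof}

The strong maximum principle, Theorem~\ref{linear theory}\ref{strong}, will be used as follows. If $w\in\X$ is a nonnegative supersolution and $w\not\equiv0$, then $w>0$ on $\Omega\cup\Gamma_1$ and $\partial_\nu w<0$ on $\Gamma_0$. Thus for each $R$ there is a constant $C$ such that
\begin{equation}\label{dominate}
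|h|\le C\|h\|_{C^1}\,w\quad\text{for }|x|\le R,\qquad\text{whenever }h\in C^1_\bdd(\overline\Omega)\text{ vanishes on }\Gamma_0.
\end{equation}

The spectral hypothesis enters only through Lemma~\ref{eigen lemma}, which has two consequences on the set $\{(u,\Lambda)\in\cU:u_x\ge0\}$. First, the functions $\sigma_0^\pm$ are continuous there. Second, under \eqref{H2} the operators $\F_u(U_\pm,\Lambda)$ have $0$-barriers $\psi_\pm(y)$. Gluing these with a cutoff function of $x$, we find that
\begin{equation}\label{has barrier}
\eqref{H2}\quad\Longrightarrow\quad\F_u(u,\Lambda)\text{ has an $R$-barrier for some $R$, with $R=0$ if $u_x\equiv0$.}
\end{equation}

\begin{lemma}[Monotonicity]\label{monotone}
Let $(u,\Lambda)$ be a relaxed solution with $u_x\ge0$ that satisfies \eqref{H2}, and let $(\tilde u,\tilde\Lambda)$ be a sufficiently close relaxed solution. If $u_x\equiv0$, then $\tilde u_x\equiv0$. Otherwise $\tilde u_x>0$ on $\Omega\cup\Gamma_1$. In both cases $(\tilde u,\tilde\Lambda)$ satisfies \eqref{H2}.
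\end{lemma}
\begin{proof}
The $R$-barrier in \eqref{has barrier} also serves for $\F_u(\tilde u,\tilde\Lambda)$, whose kernel contains $\tilde u_x$. If $u_x\equiv0$, then $R=0$ and Lemma~\ref{mp} applies to $\pm\tilde u_x$. Otherwise \eqref{dominate}, with $w=u_x$ and $h=\tilde u_x-u_x$, gives $\tilde u_x\ge u_x/2$ for $|x|\le R$. Then $\tilde u_x\ge0$ by Lemma~\ref{mp}, and the strong maximum principle makes this strict. The last claim is the continuity of $\sigma_0^\pm$.
\end{proof}

\begin{corollary}[Normalization]\label{normalize}
Consider a path in $\cU$ of monotone fronts satisfying \eqref{H2}, one of which is strictly increasing. Each of its points has exactly one translate in $\cM$, and these translates form a path.
\end{corollary}
\begin{proof}
By Lemma~\ref{monotone}, the parameter values at which the front is strictly increasing form a set that is open and closed. Hence all of the fronts are strictly increasing. For each of them, $\av u$ takes the mean of its two limits at exactly one point $\tau$, and this point depends continuously on $u$ in the uniform norm. The required translate is $u^\tau$. It varies continuously by Lemma~\ref{difference}\ref{diff b}, translations being isometries of $\X$.
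\end{proof}

\subsection{Compactness or degeneracy}

We first check that local limits do not leave $\cU$.

\begin{lemma}\label{closed}
If $N(u_j,\Lambda_j)\le M$, $u_j\to u$ locally, and $\Lambda_j\to\Lambda$, then $(u,\Lambda)\in\cU$.
\end{lemma}
\begin{proof}
For fixed $M$, the set of all such limits is translation invariant and compact for local convergence. The values of $(Ju,\Lambda)$ over this set thus form a compact set, and it suffices to show that each of them is in $\cV$. Fix $P\in\overline\Omega$. The linear map $v\mapsto Jv(P)$ on $\X$ has finite rank, so there are $h_j\to0$ in $\X$ with $J(u_j+h_j)(P)=Ju(P)$. For large $j$, the point $(u_j+h_j,\Lambda)$ is within $1/M$ of $(u_j,\Lambda_j)$ and hence lies in $\cU$. Therefore $(Ju(P),\Lambda)\in\cV$.
\end{proof}

\begin{lemma}[Leaving $\cM$]\label{escape}
Let $p$ be a path in $\cM\cap\{\kappa=0\}$, defined for all large $s$, such that no sequence $p(s_j)$ with $s_j\to\infty$ converges in $\cM$. Then \ref{A1}, \ref{A2}, or \ref{A3} holds.
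\end{lemma}
\begin{proof}
Suppose that \ref{A1} fails, so that $N$ is bounded along some sequence $(u_j,\Lambda_j)=p(s_j)$ with $s_j\to\infty$. Let $U_{j\pm}$ be the limiting states of $u_j$. After passing to a subsequence, $\Lambda_j\to\Lambda_*$, while $u_j\to w$ and $U_{j\pm}\to U_\pm$ locally. By Lemma~\ref{closed}, $w$ and all other local limits of translates of the $u_j$ give monotone fronts in $\cU$ with parameter $\Lambda_*$. If $W_\pm$ are the limiting states of $w$, then
\[
U_-\le W_-\le W_+\le U_+,\qquad \av w(0)=\tfrac12\big(\av{U_-}+\av{U_+}\big).
\]

Assume first that $W_+\ne U_+$, and fix $\theta$ with $\av{W_+}<\theta<\av{U_+}$. For each $x$ we have $\av{u_j}(x)<\theta<\av{U_{j+}}$ once $j$ is large. So there are $x_j\to+\infty$ with $\av{u_j}(x_j)=\theta$. Along a subsequence, $u_j^{x_j}\to u_*$ locally, and $u_*\ge w(0,\ph)$ by monotonicity. The limit $V$ of $u_*$ as $x\to-\infty$ therefore satisfies
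\[
\av{U_-}<\av w(0)\le\av V\le\theta<\av{U_+}.
\]
This is \ref{A2}. The case $W_-\ne U_-$ is symmetric, with $x_j\to-\infty$.

Assume now that $W_\pm=U_\pm$. For $\pm x\ge T$, the function $u_j$ lies between $u_j(\pm T,\ph)$ and $U_{j\pm}$, while $w$ lies between $w(\pm T,\ph)$ and $U_\pm$. Hence
\[
\limsup_{j\to\infty}\|u_j-w\|_\infty\le\max_\pm\|U_\pm-w(\pm T,\ph)\|_\infty,
\]
and the right-hand side tends to $0$ as $T\to\infty$. By Lemma~\ref{difference}\ref{diff a}, $u_j\to w$ in $\X$, and so $\sigma_0^\pm(u_j,\Lambda_j)\to\sigma_0^\pm(w,\Lambda_*)\le0$. If both limits were negative, Lemma~\ref{monotone} would exclude $w_x\equiv0$, and we would have $(w,\Lambda_*)\in\cM$, contrary to assumption. Thus \ref{A3} holds.
\end{proof}

\subsection{Nondegeneracy}

The next lemma is the reason for relaxing the problem by a constant.

\begin{lemma}[Rigidity of supersolutions]\label{rigidity}
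If $(u,\Lambda)\in\cM$, then every supersolution $v\in\X$ of $\F_u(u,\Lambda)$ is a multiple of $u_x$. In particular, \eqref{H1} holds.
\end{lemma}
\begin{proof}
Take $R$ from \eqref{has barrier}. By \eqref{dominate}, there is a least $a\in\R$ such that $w:=v+au_x\ge0$ for $|x|\le R$. As $w$ is a supersolution, Lemma~\ref{mp} gives $w\ge0$ everywhere. If $w\not\equiv0$, then \eqref{dominate} with $h=u_x$ shows that $a$ can be decreased. Hence $w\equiv0$.
\end{proof}

To pass from uniqueness to existence we need one invertible operator.

\begin{lemma}[Invertibility]\label{invertible}
An elliptic pair $L$ with a $0$-barrier $\psi$ is an isomorphism $\X\to\Y$.
\end{lemma}
\begin{proof}
Injectivity follows from Lemma~\ref{mp}. Replacing $L$ by $v\mapsto L(\psi v)$, we may assume that $\psi=1$, that is, $c\le-\delta$ and $\gamma\ge\delta$. Given $f\in\Y$, substitute $j\sin(x/j)$ for $x$ in $f$ and in the coefficients of $L$. The resulting problem is periodic in $x$ and retains these inequalities, so it has a solution $v_j\in\X$ by Theorem~\ref{linear theory}\ref{solvable}. Lemma~\ref{mp}, applied to $\|f\|_\infty/\delta\pm v_j$, gives $|v_j|\le\|f\|_\infty/\delta$. The new coefficients and data have H\"older norms bounded independently of $j$, so $v_j$ is bounded in $\X$ by the Schauder estimate. Since $j\sin(x/j)\to x$, any local limit $v$ of a subsequence solves $Lv=f$.
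\end{proof}

\begin{proposition}[Manifold of relaxed fronts]\label{manifold}
Near each of its points, $\cM$ is the graph of a real-analytic map $\Lambda\mapsto u\in\X$ over an open subset of $\R^m$. Thus $\cM$ is a real-analytic manifold with local coordinates $\Lambda$, and $\kappa$ is a real-analytic function on it.
\end{proposition}
\begin{proof}
Let $(u,\Lambda)\in\cM$ and $L:=\F_u(u,\Lambda)$. The linearization in $(u,\kappa)$ of the system $\F(u,\Lambda)-\kappa\ev=0$, $\ell u=0$ is
\[
B\colon\X\times\R\to\Y\times\R,\qquad B(v,t):=(Lv-t\ev,\ \ell v).
\]
If $B(v,t)=0$, then $v$ or $-v$ is a supersolution, according to the sign of $t$. By Lemma~\ref{rigidity}, $v$ is a multiple of $u_x$, and so $t=0$. Since $\ell u_x=\av{u_x}(0)>0$, also $v=0$. Thus $B$ is injective.

Let $\psi$ be an $R$-barrier for $L$, and let $\chi(x)\ge0$ be smooth, compactly supported, and equal to a large constant on $[-R,R]$. Then $\psi$ is a $0$-barrier for $\tilde L:=(L_1-\chi,L_2+\chi)$, so $(v,t)\mapsto(\tilde Lv,t)$ is an isomorphism by Lemma~\ref{invertible}. It differs from $B$ by an operator that is compact by Arzel\`a--Ascoli. The Fredholm alternative now shows that $B$ is an isomorphism.

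By the analytic implicit function theorem, the nearby relaxed solutions with $\ell u=0$ form an analytic graph over $\Lambda$, on which $\kappa$ is analytic. They all belong to $\cM$ by Lemma~\ref{monotone}.
\end{proof}

In particular, a path in $\cM$ is locally analytic, whether viewed in $\cM$ or in $\X\times\R^m$, exactly when its $\Lambda$-component is.

\subsection{Curves on a surface}

The remaining ingredient is finite dimensional, and is needed only for Theorem~\ref{ift}.

\begin{lemma}\label{curve}
Let $\kappa$ be a real-analytic function on a connected, metrizable real-analytic surface $S$, and let $p_0$ be a point of $Z:=\kappa^{-1}(0)$ with $d\kappa(p_0)\ne0$. There is a locally analytic path $p\colon\R\to Z$ with $p(0)=p_0$ that is either periodic or proper, and whose image contains every locally analytic path in $Z$ through $p_0$.
\end{lemma}
\begin{proof}
By the identity theorem, the germ of $\kappa$ at any $z\in Z$ is nonzero. Apply Theorem~\ref{puiseux} in suitable real coordinates centered at $z$, and consider an irreducible factor $f_i$ with its parameterization $(t^q,h(t))$. This point can be real only if $t$ lies on one of the $q$ lines where $t^q$ is real. On each of them, $\operatorname{Im}h$ either vanishes identically or has an isolated zero at $0$. It cannot vanish identically on two: by Schwarz reflection in both, $(t^q,h(t))$ would be invariant under a nontrivial rotation of $t$, contradicting injectivity. So near $z$ the real zero set of $f_i$ is either $\{z\}$, or an arc that has $z$ in its interior and an injective analytic parameterization. Call the germs of these arcs the \emph{branches} at $z$. Taken short enough, the arcs meet only at $z$. Near any of their other points $Z$ is a single arc, so there is exactly one branch there. The same is true at $p_0$.

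Let $\tilde Z$ be the set of pairs consisting of a point of $Z$ and a branch at that point. With the arcs as charts, $\tilde Z$ is a Hausdorff one-dimensional manifold without boundary. The projection $\tilde Z\to S$ is proper, because $Z$ is closed and the preimage of a small compact neighborhood of $z$ is a closed subset of finitely many compact arcs. As $S$ is $\sigma$-compact, so is $\tilde Z$. The component of the point above $p_0$ is therefore a circle or a line. Parameterizing it periodically or homeomorphically by $\R$, and projecting to $S$, we obtain $p$.

A nonconstant locally analytic path in $Z$ is not constant on any interval. Near each parameter value it is thus a nonconstant analytic germ $g$, with $\prod_i f_i\circ g\equiv0$. Exactly one factor $f_i\circ g$ then vanishes identically, so $g$ runs in exactly one branch. This lifts the path continuously to $\tilde Z$. If it passes through $p_0$, the lift stays in the component chosen above.
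\end{proof}

\subsection{Proof of the main theorems}

The change of variable $x\mapsto-x$ preserves the form of \eqref{pde} as well as the hypotheses and conclusions. We may therefore assume that $u_0$ in Theorem~\ref{ift}, or one of the $u_\varepsilon$ in Theorem~\ref{bif}, is strictly increasing. Note that all points of $\cM\cap\{\kappa=0\}$ are strictly monotone fronts, by Lemma~\ref{monotone}.

\begin{proof}[Proof of Theorem~\ref{ift}]
Choose the origin of $x$ so that $\ell u_0=0$, and let $S$ be the component of $p_0$ in $\cM$. Differentiating \eqref{relaxed} along $S$ with respect to $\mu$ gives
\[
\F_u(p_0)\,\partial_\mu u+\F_\mu(p_0)=\partial_\mu\kappa(p_0)\,\ev.
\]
Hence $\partial_\mu\kappa(p_0)\ne0$ by \eqref{H3}, and Lemma~\ref{curve} provides a path $p$ satisfying \ref{ift an}. If $p$ is periodic, then \ref{A4} holds. Otherwise $p$ is proper in $S$, which is closed in $\cM$, and Lemma~\ref{escape} applies to both $p(s)$ and $p(-s)$. This proves \ref{ift alt} and \ref{ift back}.

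Given a path as in \ref{ift max}, Corollary~\ref{normalize} translates it to a path in $S\cap\{\kappa=0\}$ through $p_0$. The $\Lambda$-component is unchanged, so the new path is again locally analytic. By Lemma~\ref{curve}, it lies in $\cm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bif}]
By Corollary~\ref{normalize}, $\cm_\loc$ can be translated into a component $\cm$ of the one-dimensional manifold $\cM$. Any two points of $\cm$ are joined by an injective path, along which $\lambda$ is locally injective and hence strictly monotone. So $\cm$ is an analytic graph over an open interval $I$.

If $\lambda_0$ were in $I$, the translated path would converge in $\cM$ as $\varepsilon\to0$. Since $\sigma_0^\pm$ are continuous and translation invariant, this contradicts \eqref{H4}. Thus $\lambda_0$ is an endpoint of $I$, and $I_\loc:=\{\lambda_\varepsilon:0<\varepsilon<\varepsilon_0\}$ is a subinterval of positive length with the same endpoint. The analytic function $\kappa$ vanishes over $I_\loc$, hence on all of $\cm$.

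Part \ref{bif alt} now follows from Lemma~\ref{escape}, and part \ref{bif max} from Corollary~\ref{normalize}. A graph over $I$ is not a loop, and if $I_\loc\ne I$ then $\lambda(s)\notin I_\loc$ for large $s$. Finally, for $\varepsilon_1<\varepsilon_0$ the set $\{\lambda_\varepsilon:0\le\varepsilon\le\varepsilon_1\}$ is a compact subset of $I\cup\{\lambda_0\}$, so it does not contain $I$. This proves \ref{bif leave}.
\end{proof}

\appendix

\section{Principal eigenvalues and barriers}\label{eigen appendix}

The following facts are standard. We derive them from the existence of the principal eigenfunction and Lemma~\ref{mp}.

\begin{lemma}\label{eigen lemma}
Among elliptic pairs $L$ with coefficients independent of $x$, the principal eigenvalue $\sigma_0$ depends continuously on the coefficients in the uniform norm. If $\sigma>\sigma_0$, then $L-\sigma:=(L_1-\sigma,L_2)$ has a $0$-barrier independent of $x$.
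\end{lemma}
\begin{proof}
Fix $\sigma\ne\sigma_0$, and take $\rho\in C^{k+2+\alpha}(\overline{\Omega'})$ with $\rho=0$ and $\partial_\nu\rho>0$ on $\partial\Omega'$. Let $h\in C^{k+2+\alpha}(\overline{\Omega'})$ equal $\rho$ near $\Gamma_1'$ and $1-K\rho^2$ near $\Gamma_0'$. Then $L_2h>0$, and for large $K$ we have $(L_1-\sigma)h<0<h$ on a neighborhood of $\Gamma_0'$. Outside that neighborhood the principal eigenfunction $\varphi$ has a positive lower bound. So for small $\epsilon>0$, the function $w:=\operatorname{sgn}(\sigma-\sigma_0)\varphi+\epsilon h$ satisfies
\[
(L_1-\sigma)w=-|\sigma-\sigma_0|\varphi+\epsilon(L_1-\sigma)h<0\ \text{ on }\overline{\Omega'},\qquad
L_2w>0,\qquad w|_{\Gamma_0'}>0.
\]
These strict inequalities persist for every nearby pair $\tilde L$, whose principal eigenvalue and eigenfunction we denote by $\tilde\sigma_0$ and $\tilde\varphi$.

If $\sigma>\sigma_0$, then $w>0$ on $\overline{\Omega'}$, so $w$ is a $0$-barrier for $L-\sigma$ and for $\tilde L-\sigma$. This proves the second claim. By Lemma~\ref{mp}, $-\tilde\varphi$ is not a supersolution of $\tilde L-\sigma$, which means that $\tilde\sigma_0<\sigma$. If $\sigma<\sigma_0$, then $w$ is a supersolution of $\tilde L-\sigma$ that is negative somewhere. Thus $\tilde L-\sigma$ has no $0$-barrier, and $\tilde\sigma_0\ge\sigma$ by the second claim. Continuity follows.
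\end{proof}

\section{Quoted results}\label{quoted appendix}

Beyond basic functional analysis, the analytic implicit function theorem, and the classification of one-dimensional manifolds, we have used only the following two theorems.

\begin{theorem}[Linear elliptic theory]\label{linear theory}
Let $L$ be an elliptic pair.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{schauder} \textup{(Schauder estimate)} Every $v\in\X$ satisfies $\|v\|_\X\le C(\|Lv\|_\Y+\|v\|_\infty)$, where $C$ depends only on $\Omega'$, $k$, $\alpha$, the norms of the coefficients, and the lower bounds for $A$ and $\beta\cdot\nu$.
\item\label{solvable} \textup{(Solvability)} If $c<0$, $\gamma>0$, and the coefficients and $f\in\Y$ have a common period in $x$, then $Lv=f$ has a periodic solution $v\in\X$.
\item\label{strong} \textup{(Strong maximum principle and Hopf lemma)} A nonnegative supersolution $w\in\X$ either vanishes identically, or satisfies $w>0$ on $\Omega\cup\Gamma_1$ and $\partial_\nu w<0$ on $\Gamma_0$.
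\item\label{eigen} \textup{(Principal eigenvalue)} If the coefficients are independent of $x$, there is a unique $\sigma_0\in\R$ for which $L\varphi=(\sigma_0\varphi,0)$ has a solution $\varphi=\varphi(y)\in\X$ that is positive on $\Omega'\cup\Gamma_1'$.
\end{enumerate}
\end{theorem}

Part \ref{schauder} is the local estimate of \cite{adn}, \cite[Chapter 6]{gt} on slabs of unit length. Part \ref{solvable} is the usual existence theorem on a bounded domain \cite[Chapter 6]{gt}, \cite[Chapter 3]{troianiello}, since $(\R/T\mathbb Z)\times\Omega'$ is diffeomorphic to a solid of revolution in $\R^n$ and the two boundary conditions are imposed on separate components. For \ref{strong} see \cite[Chapter 3]{gt}; the signs of $c$ and $\gamma$ are irrelevant because the minimum in question is zero. Part \ref{eigen} is \cite[Theorem 12.1]{amann} together with elliptic regularity.

\begin{theorem}[Puiseux; see {\cite[Chapters 6 and 7]{fischer}}]\label{puiseux}
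Let $f$ be a holomorphic germ at $0\in\mathbb C^2$ with $f(0,0)=0$ and $f(0,\ph)\not\equiv0$. Up to a unit, $f$ is a product of powers of finitely many irreducible germs $f_i$ whose zero sets meet pairwise only at $0$. Near $0$, each of these zero sets is parameterized by an injective holomorphic map $t\mapsto(t^q,h(t))$, defined for small $t\in\mathbb C$, with $q\ge1$ an integer and $h(0)=0$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{adn} S.~Agmon, A.~Douglis, and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math., 12 (1959), pp.~623--727.

\bibitem{amann} H.~Amann, \emph{Dual semigroups and second order linear elliptic boundary value problems}, Israel J. Math., 45 (1983), pp.~225--254.

\bibitem{bfrw} P.~W. Bates, P.~C. Fife, X.~Ren, and X.~Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal., 138 (1997), pp.~105--136.

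\bibitem{blr} H.~Berestycki, B.~Larrouturou, and J.-M. Roquejoffre, \emph{Stability of travelling fronts in a model for flame propagation. I. Linear analysis}, Arch. Rational Mech. Anal., 117 (1992), pp.~97--117.

\bibitem{bn} H.~Berestycki and L.~Nirenberg, \emph{Travelling fronts in cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 9 (1992), pp.~497--572.

\bibitem{bnv} H.~Berestycki, L.~Nirenberg, and S.~R.~S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math., 47 (1994), pp.~47--92.

\bibitem{bt} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{clm} Y.~Cai, C.~Liu, and M.~Mei, \emph{Cylindrical wave fronts for scalar viscous conservation laws in cylinder: Part I. Existence in n-D}, arXiv:2612.12252.

\bibitem{cww-solitary} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Existence and qualitative theory for stratified solitary water waves}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 35 (2018), pp.~517--576.

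\bibitem{cww} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, J. Eur. Math. Soc.; arXiv:2005.00651.

\bibitem{cww-shear} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Global bifurcation of anti-plane shear fronts}, arXiv:2008.09453.

\bibitem{cww-extreme} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Extreme internal waves: gravity currents and overturning fronts}, arXiv:2511.05329.

\bibitem{cwz} J.~Chu, Z.~Wang, and Y.~Zhang, \emph{Global bifurcation of water-wave fronts generated by surface pressure}, arXiv:2609.28024.

\bibitem{dancer} E.~N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. (3), 27 (1973), pp.~747--765.

\bibitem{fischer} G.~Fischer, \emph{Plane Algebraic Curves}, Student Mathematical Library 15, American Mathematical Society, 2001.

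\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{lg} J.~L\'opez-G\'omez, \emph{Classifying smooth supersolutions for a general class of elliptic boundary value problems}, Adv. Differential Equations, 8 (2003), pp.~1025--1042.

\bibitem{mp} J.~Mallet-Paret, \emph{The global structure of traveling waves in spatially discrete dynamical systems}, J. Dynam. Differential Equations, 11 (1999), pp.~49--127.

\bibitem{troianiello} G.~M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\bibitem{vvv} A.~I. Volpert, V.~A. Volpert, and V.~A. Volpert, \emph{Traveling Wave Solutions of Parabolic Systems}, Translations of Mathematical Monographs 140, American Mathematical Society, 1994.

\bibitem{volpert} V.~Volpert, \emph{Elliptic Partial Differential Equations. Volume 1: Fredholm Theory of Elliptic Problems in Unbounded Domains}, Birkh\"auser, 2011.

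\end{thebibliography}

\end{document}
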